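\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bh}[1]{\mathcal{B}(\mathcal{#1})}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Regular Representations of Left Cancellative Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A20, 43A35, 46L05, 20M14}
\keywords{Nica covariant, regular dilation, Brehmer's condition, left cancellative semigroup, numerical semigroup}

\begin{abstract}
We characterize the contractive representations of an arbitrary left cancellative semigroup that have an isometric Nica-covariant dilation, and we parametrize the minimal dilations by operator valued measures. This extends the known theorems for lattice ordered and right LCM semigroups. The criterion can be expressed by polynomial operator inequalities exactly when the semigroup is finitely aligned. We determine all cancellative semigroups on which Brehmer's own inequalities suffice; among numerical semigroups, they are the cyclotomic ones. On subsemigroups of amenable groups, a matrix form of Brehmer's inequalities characterizes dilation to the Toeplitz algebra, and amenability cannot be dropped.
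\end{abstract}

\maketitle

\section{Introduction}

Brehmer \cite{Brehmer} showed that commuting contractions have a regular dilation precisely when certain alternating sums of operators are positive. Davidson, Fuller, and Kakariadis \cite{DFK} carried the notion of regularity over to lattice ordered semigroups, and B.~Li \cite{Li16} found a necessary and sufficient condition for it in that setting.

Li went on to treat graph products of $\mathbb{N}$ \cite{Li17} and then all right LCM semigroups \cite{Li19}. On these semigroups, $*$-regularity is equivalent to the existence of an isometric Nica-covariant dilation, and also to a family of inequalities of Brehmer's type. Laca and Li \cite{LL} extended this to dynamical systems over right LCM semigroups, and there are parallel results for product systems and higher rank graphs \cite{Solel, Skalski}. In the right LCM case, least common multiples give a formula for the dilation in terms of the representation. There is no such formula on a general left cancellative semigroup, although the theory of semigroup $C^*$-algebras has long been developed in that generality \cite{XLi, Spielberg}. Chakraborty \cite{Chak} recently studied a different dilation problem on subsemigroups of groups, in which the target is the boundary quotient and the criterion is complete contractivity.

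This paper removes the right LCM hypothesis. We prove that a representation of any left cancellative semigroup has a Nica-covariant dilation if and only if it admits an equivariant operator valued measure on the right ideals, and that these measures classify the minimal dilations (Theorem \ref{thm.main}). We then ask when the measure can be eliminated from the criterion. It can be replaced by explicit operator inequalities when the semigroup is finitely aligned, and by no family of polynomial inequalities otherwise (Theorem \ref{thm.fa}). As an application, we dilate row contractions.

The most direct generalization of Brehmer's theorem turns out to be false, and we determine the cancellative semigroups on which it holds (Theorem \ref{thm.brehmer}). It holds on the numerical semigroup $\langle 2,3\rangle$, for instance, and fails on $\langle 3,4,5\rangle$. Finally, we show that a matrix version of Brehmer's inequalities characterizes dilation to the Toeplitz algebra on every subsemigroup of an amenable group (Theorem \ref{thm.amenable}), while every non-amenable group gives rise to a counterexample (Theorem \ref{thm.nonamenable}).

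\section{Preliminaries}

Throughout, $P$ is a left cancellative semigroup with identity $e$. It need not be countable or embed in a group. A \emph{representation} is a unital homomorphism $T:P\to\bh{H}$ whose values are contractions. For $p\in P$ and $X\subseteq P$, put $p^{-1}X=\{y\in P: py\in X\}$. If $r=py$, we write $y=p^{-1}r$. An \emph{ideal} is a possibly empty set $U\subseteq P$ with $UP\subseteq U$.

Let $\Sigma$ be the algebra of subsets of $P$ generated by the ideals, and let $\Sigma_0$ be the subalgebra generated by the principal ideals $pP$. Both are invariant under $X\mapsto pX$, and $\Sigma$ is invariant under $X\mapsto p^{-1}X$. Every member of $\Sigma$ is a finite disjoint union of differences of two ideals.

The semigroup is \emph{finitely aligned} if each $pP\cap qP$ has the form $FP$ with $F$ finite. It is \emph{right LCM} if $F$ can always be chosen with at most one element.

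\begin{example}\label{ex.semigroups}\leavevmode
\begin{enumerate}
\item Lattice ordered semigroups, free semigroups, and Artin monoids are right LCM.
\item A \emph{numerical semigroup} is a submonoid $S\subseteq\mathbb{Z}_+$ with finite complement. Its non-empty ideals are cofinite and finitely generated, so $S$ is finitely aligned. In $S=\langle 2,3\rangle$, the ideal $(2+S)\cap(3+S)=\{5,6,7,\dots\}$ is not principal.
\item The semigroup $P=\{(0,0)\}\cup(\mathbb{Z}_{\geq 1}\times\mathbb{Z})$ is not finitely aligned, since the ideals generated by $(1,0)$ and $(1,1)$ meet in $\mathbb{Z}_{\geq 2}\times\mathbb{Z}$.
\end{enumerate}
\end{example}

An isometric representation $V:P\to\bh{K}$ is \emph{Nica-covariant} if
$$V(p)V(p)^*V(q)V(q)^*=\bigvee_{r\in pP\cap qP}V(r)V(r)^*\qquad(p,q\in P).$$
On a right LCM semigroup this is the usual condition, which goes back to Nica \cite{Nica}. On a finitely aligned semigroup it is the defining relation of Spielberg's universal Toeplitz algebra \cite[Definition 3.1]{BKQS}. The left regular representation $\lambda(p)\delta_x=\delta_{px}$ on $\ell^2(P)$ is always Nica-covariant. It generates the reduced Toeplitz algebra $C^*_\lambda(P)$.

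\begin{definition}
A \emph{dilation} of $T:P\to\bh{H}$ is an isometric representation $V$ on a space $\cK\supseteq\cH$ such that $V(p)^*|_\cH=T(p)^*$ for all $p\in P$. It is \emph{minimal} if no proper reducing subspace contains $\cH$. Two dilations are identified when they are intertwined by a unitary that is the identity on $\cH$. We call $T$ \emph{$*$-regular} if it has a Nica-covariant dilation.
\end{definition}

On a right LCM semigroup, the subspace $\bigvee_pV(p)\cH$ reduces every Nica-covariant dilation, so minimality has its usual meaning. The next theorem shows that $*$-regularity does too.

\begin{theorem}[B.~Li, {\cite[Section 3]{Li19}}]\label{thm.Li}
For a representation $T$ of a right LCM semigroup, the following are equivalent.
\begin{enumerate}
\item $T$ has a Nica-covariant dilation.
\item The kernel whose value at $(p,q)$ is $T(p^{-1}r)T(q^{-1}r)^*$ when $pP\cap qP=rP$, and $0$ when $pP\cap qP=\emptyset$, is completely positive definite.
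\item For every finite $F\subseteq P$,
$$Z(F)=\sum_{J\subseteq F}(-1)^{|J|}T(\vee J)T(\vee J)^*\geq 0.$$
Here $\vee J$ generates $\bigcap_{p\in J}pP$, and the term is omitted if this ideal is empty.
\end{enumerate}
\end{theorem}

For a lattice ordered group $(G,P)$, statement (2) says that $g\mapsto T(g_+)T(g_-)^*$ is completely positive definite. This is left regularity in the language of \cite{Li16}. Right regularity of $T$ is left regularity of the representation $p^{-1}\mapsto T(p)^*$ of $P^{-1}$.

We write $F\uparrow X$ for the net of finite subsets of $X$. Limits of operators are taken in the strong topology.

\begin{lemma}\label{lm.E}
Let $(Q_p)_{p\in P}$ be projections with $Q_e=I$ and $Q_pQ_q=\bigvee_{r\in pP\cap qP}Q_r$. There is a unique Boolean homomorphism $E$ from $\Sigma$ to the projections of the von Neumann algebra generated by the $Q_p$ such that $E(U)=\bigvee_{r\in U}Q_r$ for every ideal $U$. It satisfies $E(pP)=Q_p$, and $E(X\setminus FP)\to0$ as $F\uparrow X$ for each $X\in\Sigma$.

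If $Q_p=V(p)V(p)^*$ for a Nica-covariant $V$, then also
$$V(p)E(X)V(p)^*=E(pX),\qquad E(X)V(p)=V(p)E(p^{-1}X).$$
\end{lemma}

\begin{proof}
The $Q_p$ commute, so products distribute over joins. Hence $E$ preserves finite unions and intersections of ideals, and $E(pP)=Q_p$. If $\bigcap_iU_i\subseteq\bigcup_jU_j'$ for finitely many ideals, it follows that $\prod_iE(U_i)\prod_j(I-E(U'_j))=0$. Thus $E$ extends uniquely to a Boolean homomorphism on $\Sigma$.

Let $X=U\setminus U'$ be a difference of ideals. For finite $F\subseteq U$ we have $X\setminus(F\cap X)P\subseteq U\setminus FP$, and $E(U\setminus FP)\to0$ as $F\uparrow U$. This proves the convergence for $X$, and hence for finite unions of such sets.

The first displayed identity is clear for ideals and extends by additivity. It gives $E(X)V(p)=E(X\cap pP)V(p)=V(p)E(p^{-1}X)$.
\end{proof}

\section{A Criterion For Regularity}

\begin{definition}
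A \emph{Brehmer measure} for $T:P\to\bh{H}$ is a finitely additive map $\varphi$ from $\Sigma$ to the positive operators on $\cH$ such that, for all $p\in P$ and $X\in\Sigma$,
\begin{itemize}
\item[(M1)] $\varphi(P)=I$;
\item[(M2)] $\varphi(pX)=T(p)\varphi(X)T(p)^*$;
\item[(M3)] $\varphi(X\setminus FP)\to 0$ as $F\uparrow X$.
\end{itemize}
\end{definition}

Condition (M2) is the covariance relation that Laca and Li \cite{LL} use on right LCM semigroups. Our main result is the following.

\begin{theorem}\label{thm.main}
A representation $T$ of a left cancellative semigroup is $*$-regular if and only if it has a Brehmer measure. More precisely, $V\mapsto P_\cH E(\cdot)|_\cH$ is a bijection from the minimal Nica-covariant dilations of $T$ onto the Brehmer measures for $T$.
\end{theorem}

\begin{example}\label{ex.defect}
Let $T:P\to\bh{H}$ be a unital homomorphism, and suppose that $\sum_{x\in P}T(x)\Delta T(x)^*=I$ for some $\Delta\geq0$. Then $\varphi(X)=\sum_{x\in X}T(x)\Delta T(x)^*$ satisfies (M1)--(M3). In particular $T(p)T(p)^*=\varphi(pP)\leq I$, so $T$ is a $*$-regular representation.
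\end{example}

As in \cite{Li19, LL}, the dilation will come from a positive kernel. Since $p$ and $q$ need not have a least common multiple, we define the kernel separately on the ideal of each common multiple and glue the pieces together.

For later use, we do this inside a left cancellative semigroup $\Lambda$ that contains $P$ as a unital subsemigroup. For $p\in\Lambda$ and $X\subseteq\Lambda$, we continue to write $p^{-1}X=\{y\in P:py\in X\}$. Let $\Sigma(\Lambda)$ be the algebra generated by the sets $U\subseteq\Lambda$ with $UP\subseteq U$. Then $p^{-1}X\in\Sigma$ for all $X\in\Sigma(\Lambda)$.

\begin{lemma}\label{lm.kernel}
Let $\varphi$ be a Brehmer measure for $T$. There is a unique family of finitely additive maps $K_{p,q}:\Sigma(\Lambda)\to\bh{H}$, indexed by $p,q\in\Lambda$, such that
\begin{itemize}
\item[(K1)] $[K_{p_i,p_j}(X)]_{i,j}\geq0$ for all $X$ and all $p_1,\dots,p_n\in\Lambda$;
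\item[(K2)] $K_{p,p}(X)=\varphi(p^{-1}X)$;
\item[(K3)] $K_{p,q}(X)=T(p^{-1}r)\varphi(r^{-1}X)T(q^{-1}r)^*$ if $r\in pP\cap qP$ and $X\subseteq rP$.
\end{itemize}
Moreover, $K_{p,q}(X)=K_{p,q}(X\cap pP\cap qP)$, and $K_{sp,sq}(sX)=K_{p,q}(X)$ for $s\in\Lambda$.
\end{lemma}

\begin{proof}
If $F\subseteq X\subseteq qP$, left cancellation gives $q^{-1}(X\setminus FP)=q^{-1}X\setminus(q^{-1}F)P$. By (M3),
\begin{equation}\label{eq.tail}
\lim_{F\uparrow X}\varphi\big(q^{-1}(X\setminus FP)\big)=0\qquad(X\subseteq qP).
\end{equation}
Note also that for finite $F$, the set $X\cap FP$ is a disjoint union of sets $X_r\in\Sigma(\Lambda)$ with $X_r\subseteq rP$, one for each $r\in F$.

We begin with uniqueness. Conditions (K1) and (K2) for the pair $p,q$ imply that $K_{q,p}(X)=K_{p,q}(X)^*$ and, since $\varphi\leq I$, that
\begin{equation}\label{eq.CS}
\|K_{p,q}(X)h\|^2\leq\langle\varphi(q^{-1}X)h,h\rangle\qquad(h\in\cH).
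\end{equation}
So $K_{p,q}$ vanishes on sets disjoint from $pP$ and on sets disjoint from $qP$. For $X\subseteq pP\cap qP$, (\ref{eq.tail}) and (\ref{eq.CS}) give
\begin{equation}\label{eq.limit}
K_{p,q}(X)=\lim_{F\uparrow X}K_{p,q}(X\cap FP),
\end{equation}
and the right side is determined by (K3). The maps $X\mapsto K_{sp,sq}(sX)$ also satisfy (K1)--(K3), so the last assertion follows from uniqueness.

For existence, fix $p,q$ and let $U=pP\cap qP$. For $r\in U$ and $X\subseteq rP$, let $\psi_r(X)$ denote the right side of (K3). If $s=rt$ with $t\in P$ and $X\subseteq sP$, then $r^{-1}X=t(s^{-1}X)$, so $\psi_r(X)=\psi_s(X)$ by (M2). Now let $r,r'\in U$ and $X\subseteq rP\cap r'P$. For finite $F\subseteq X$,
$$\psi_r(X\cap FP)=\sum_{s\in F}\psi_s(X_s)=\psi_{r'}(X\cap FP).$$
Letting $F\uparrow X$ and using (\ref{eq.tail}), we get $\psi_r(X)=\psi_{r'}(X)$. Hence the $\psi_r$ have a common finitely additive extension $K^0_{p,q}$ to the sets that are covered by finitely many $rP$ with $r\in U$.

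If $X\subseteq FP$ for a finite set $F\subseteq\bigcap_ip_iP$, then
\begin{equation}\label{eq.pos}
[K^0_{p_i,p_j}(X)]=\sum_{r\in F}\big[T(p_i^{-1}r)\varphi(r^{-1}X_r)T(p_j^{-1}r)^*\big]\geq0.
\end{equation}
Also $K^0_{p,p}(X)=\varphi(p^{-1}X)$ for $X\subseteq pP$. Thus $K^0_{p,q}$ satisfies (\ref{eq.CS}). For arbitrary $X\in\Sigma(\Lambda)$, define
$$K_{p,q}(X)=\lim_{F\uparrow U}K^0_{p,q}(X\cap FP).$$
The limit exists: for $F\subseteq F'$, the difference of the two terms, applied to $h$, has squared norm at most $\langle\varphi(q^{-1}(U\setminus FP))h,h\rangle$, which tends to $0$. The map $K_{p,q}$ is finitely additive, extends $K^0_{p,q}$, vanishes on sets disjoint from $U$, and satisfies (K2), (K3), and (\ref{eq.CS}). It therefore satisfies (\ref{eq.limit}).

By additivity, it is enough to check (K1) when each $p_iP$ either contains $X$ or is disjoint from it. Indices of the second kind contribute zero rows and columns. For the remaining ones, apply (\ref{eq.pos}) to $X\cap FP$ with $F\subseteq X$ finite, and use (\ref{eq.limit}).
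\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
If $V$ is a Nica-covariant dilation, then $P_\cH V(p)=T(p)P_\cH$. Lemma \ref{lm.E} then shows that $P_\cH E(\cdot)|_\cH$ is a Brehmer measure.

Conversely, let $\varphi$ be a Brehmer measure and apply Lemma \ref{lm.kernel} with $\Lambda=P$. Every matrix $[K_{p_i,p_j}(X_i\cap X_j)]$ is positive, as one sees by summing (K1) over the atoms of the algebra generated by the $X_i$. So there are a Hilbert space $\cK$ and operators $J(X,p):\cH\to\cK$, whose ranges span a dense subspace, such that
\begin{equation}\label{eq.gram}
J(Y,p)^*J(X,q)=K_{p,q}(X\cap Y).
\end{equation}
It follows that $J(X,p)$ is additive in $X$ and equals $J(X\cap pP,p)$, and that disjoint sets give orthogonal ranges. Hence $E(Y)J(X,p)=J(X\cap Y,p)$ defines a Boolean homomorphism $E$ from $\Sigma$ to the projections on $\cK$. By the last assertion of Lemma \ref{lm.kernel},
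$$V(s)J(X,p)=J(sX,sp)$$
defines an isometric representation. We identify $\cH$ with the range of the isometry $J(P,e)$. Then $J(X,p)=E(X)V(p)|_\cH$ and $P_\cH E(X)|_\cH=\varphi(X)$.

We claim that
\begin{equation}\label{eq.move}
J(X,p)=J(X,r)T(t)^*\qquad\text{whenever }r=pt\text{ and }X\subseteq rP.
\end{equation}
Indeed, call the two sides $A$ and $B$. By (K3), each of $A^*A$, $A^*B$, and $B^*B$ equals $T(t)\varphi(r^{-1}X)T(t)^*$, so $A=B$.

By (\ref{eq.tail}), $J(X,p)=\lim_{F\uparrow X}J(X\cap FP,p)$ for $X\subseteq pP$. Together with (\ref{eq.move}), this shows that for any ideal $U$,
\begin{equation}\label{eq.span}
E(U)\cK=\overline{\operatorname{span}}\{J(Y,r)h: r\in U,\ Y\subseteq rP,\ h\in\cH\}.
\end{equation}
For $Y\subseteq rP$ we have $J(Y,r)=V(r)J(r^{-1}Y,e)$. On the other hand, $V(r)\cK\subseteq E(U)\cK$ for $r\in U$. Therefore $E(U)=\bigvee_{r\in U}V(r)V(r)^*$. Taking $U$ to be $pP$, $qP$, and $pP\cap qP$, we see that $V$ is Nica-covariant and that $E$ is the map of Lemma \ref{lm.E}. Next, (\ref{eq.move}) gives
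$$V(s)V(s)^*h=J(sP,e)h=J(sP,s)T(s)^*h=V(s)T(s)^*h\qquad(h\in\cH),$$
so $V$ is a dilation of $T$. It is minimal because each $E(X)$ lies in the von Neumann algebra generated by $V$.

Finally, let $V'$ be any minimal Nica-covariant dilation whose measure is $\varphi$, and put $J'(X,p)=E'(X)V'(p)|_\cH$. These operators satisfy (\ref{eq.move}), because $E'(X)=E'(X)V'(r)V'(r)^*$ for $X\subseteq rP$. By Lemma \ref{lm.E}, the maps $X\mapsto J'(X,p)^*J'(X,q)$ then satisfy (K1)--(K3), so $J'$ satisfies (\ref{eq.gram}). Hence $WJ(X,p)=J'(X,p)$ defines an isometry $W$ that fixes $\cH$ and intertwines $V$ with $V'$ and $E$ with $E'$. Its range reduces $V'$, since
$$V'(s)^*W=V'(s)^*E'(sP)W=V'(s)^*WV(s)V(s)^*=WV(s)^*.$$
By minimality, $W$ is unitary.
\end{proof}

On a subsemigroup of a group, the measure also produces the positive definite extension with which the theory of regular representations began.

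\begin{corollary}
A $*$-regular representation $T$ of a unital subsemigroup of a group $G$ extends to the completely positive definite map $g\mapsto K_{e,g}(G)$ on $G$. If $(G,P)$ is lattice ordered, this map is $g\mapsto T(g_+)T(g_-)^*$.
\end{corollary}

\begin{proof}
Take $\Lambda=G$ in Lemma \ref{lm.kernel}. Since $K_{g,h}(G)=K_{e,g^{-1}h}(G)$, the map is completely positive definite by (K1). If $P\cap gP=rP$, its value at $g$ is $T(r)T(g^{-1}r)^*$ by (K3). This applies with $r=g$ for $g\in P$, and with $r=g_+$ in the lattice ordered case.
\end{proof}

\section{Finitely Aligned Semigroups}

In this section we decide when $*$-regularity can be tested by inequalities that involve $T$ alone.

By a \emph{matrix over $P$} we mean a finitely supported self-adjoint block matrix $b=[b(u,v)]_{u,v\in P}$ with blocks in $M_n(\mathbb{C})$ for some $n$. Its translate by $p\in P$ is
$$b^p(u,v)=\sum_{u'p=u,\ v'p=v}b(u',v').$$

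\begin{definition}
A matrix $a$ over $P$ is \emph{admissible} if there are finitely many matrices $b_i$ over $P$, elements $p_i\in P$, and sets $X_i\in\Sigma_0$ such that
\begin{equation}\label{eq.admissible}
a+\sum_i\big(1_{p_iX_i}(x)\,b_i-1_{X_i}(x)\,b_i^{p_i}\big)\geq0\qquad\text{for every }x\in P.
\end{equation}
\end{definition}

Only finitely many scalar matrices occur in (\ref{eq.admissible}) as $x$ varies, and no representation is involved.

\begin{theorem}\label{thm.fa}
If $P$ is finitely aligned, a representation $T$ is $*$-regular if and only if
\begin{equation}\label{eq.star}
\sum_{u,v\in P}a(u,v)\otimes T(u)T(v)^*\geq0\qquad\text{for every admissible }a.\tag{$\star$}
\end{equation}
If $P$ is not finitely aligned, there is a representation $\pi$ of $C^*_\lambda(P)$ such that $\pi\circ\lambda$ is not $*$-regular. In that case, $*$-regularity is not characterized by any family of inequalities $f(T)\geq0$, where each $f$ is a matrix of polynomials in the $T(p)$ and $T(p)^*$.
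\end{theorem}

We first observe that finite alignment makes (M3) unnecessary.

\begin{lemma}\label{lm.fa}
Let $P$ be finitely aligned. Every positive finitely additive map $\varphi_0:\Sigma_0\to\bh{H}$ that satisfies (M1) and (M2) extends uniquely to a Brehmer measure.
\end{lemma}

\begin{proof}
By Naimark's dilation theorem, $\varphi_0$ is the compression to $\cH$ of a Boolean homomorphism $E_0$ from $\Sigma_0$ to the projections on a larger space. By finite alignment, Lemma \ref{lm.E} applies to $Q_p=E_0(pP)$. The compression $\varphi$ of the resulting map $E$ extends $\varphi_0$ and satisfies (M3). Any extension with (M3) has $\varphi(U)=\lim_{F\uparrow U}\varphi_0(FP)$ for every ideal $U$. This gives uniqueness and (M2) on ideals, and hence on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.fa}]
Suppose that $T$ has a Brehmer measure $\varphi$, and write
$$b[X]=\sum_{u,v}b(u,v)\otimes T(u)\varphi(X)T(v)^*.$$
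This is positive when $b\geq0$, and $b[pX]=b^p[X]$ by (M2). Let $Y$ run over the atoms of the algebra generated by the sets in (\ref{eq.admissible}), and let $a_Y$ be the value of the left side of (\ref{eq.admissible}) on $Y$. Then $a[P]=\sum_Ya_Y[Y]\geq0$, which is Condition (\ref{eq.star}).

Conversely, assume Condition (\ref{eq.star}). Let $\mathcal{F}\subseteq\ell^2(P)\otimes\cH$ be the space of finitely supported vectors. Define
$$\sigma(\delta_u\otimes h)=T(u)^*h,\qquad R_p(\delta_u\otimes h)=\delta_{up}\otimes h,$$
so that $\sigma:\mathcal{F}\to\cH$ is onto and $\sigma R_p=T(p)^*\sigma$. Let $\mathcal{Q}$ be the real span of the rank one operators $ff^*$, $f\in\mathcal{F}$. There are linear maps $t:\mathcal{Q}\to\mathbb{R}$ and $\rho\mapsto\rho^p$ on $\mathcal{Q}$ given by
$$t(ff^*)=\|\sigma f\|^2,\qquad(ff^*)^p=(R_pf)(R_pf)^*.$$
Let $\mathcal{S}$ be the space of $\Sigma_0$-simple functions $P\to\mathcal{Q}$, ordered pointwise, and regard $\mathcal{Q}$ as the constant functions. Let $\mathcal{N}\subseteq\mathcal{S}$ be spanned by the functions $1_{pX}\rho-1_X\rho^p$.

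We claim that $t(\rho)\geq0$ whenever $\rho\in\mathcal{Q}$, $\nu\in\mathcal{N}$, and $\rho+\nu\geq0$. All the operators involved live on $\ell^2(P)\otimes\cH_0$ for some subspace $\cH_0$ with a finite orthonormal basis $h_1,\dots,h_n$. The complex conjugates of their matrices in the basis $\delta_u\otimes h_j$ are matrices over $P$, and this correspondence preserves positivity and translation. So the matrix $a$ that corresponds to $\rho$ is admissible. With $\mathbf{h}=(h_1,\dots,h_n)$, we have
$$t(\rho)=\Big\langle\Big(\sum_{u,v}a(u,v)\otimes T(u)T(v)^*\Big)\mathbf{h},\mathbf{h}\Big\rangle\geq0.$$

By the claim, $L(\rho+\nu)=t(\rho)$ is a well defined positive functional on $\mathcal{Q}+\mathcal{N}$. Every element of $\mathcal{S}$ is dominated by a constant, so the M.~Riesz extension theorem extends $L$ to a positive functional on $\mathcal{S}$. For $X\in\Sigma_0$, the Hermitian form $f\mapsto L(1_Xff^*)$ lies between $0$ and $\|\sigma f\|^2$. It therefore equals $\langle\varphi_0(X)\sigma f,\sigma f\rangle$ for a unique positive operator $\varphi_0(X)$. The map $\varphi_0$ is finitely additive and satisfies (M1). It satisfies (M2) because $L$ vanishes on $\mathcal{N}$. When $P$ is finitely aligned, Lemma \ref{lm.fa} and Theorem \ref{thm.main} show that $T$ is $*$-regular.

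Now suppose that $U=pP\cap qP$ is not finitely generated. For each finite $F\subseteq U$, pick $x_F\in U\setminus FP$. Let $(\pi,\xi)$ be the GNS pair of a weak$^*$ cluster point of the vector states of $C^*_\lambda(P)$ at $\delta_{x_F}$, and put $V=\pi\circ\lambda$. Then $V(p)V(p)^*V(q)V(q)^*\xi=\xi$, while $V(r)^*\xi=0$ for all $r\in U$. Thus $V$ is not Nica-covariant. An isometric representation is a direct summand of each of its dilations, so $V$ is not $*$-regular. However, $V$ satisfies every polynomial inequality that holds for the $*$-regular representation $\lambda$.
\end{proof}

\section{Row Contractions}

Commuting row contractions are $*$-regular, and \cite{Li16} contains a version of this fact for lattice ordered semigroups. For strict row contractions, the relations among the generators turn out to play no role.

\begin{proposition}
Let $P$ be generated by a set $A$, and let $T$ be a representation with $\sum_{a\in A}T(a)T(a)^*\leq cI$. If $c<1$, then $T$ is $*$-regular. The same holds for $c=1$ if $P$ is finitely aligned and there is a homomorphism $\ell:P\to([0,\infty),+)$ with $\ell\geq1$ on $A$.
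\end{proposition}

\begin{proof}
Let $c<1$ and $\cH\neq\{0\}$. Put
$$\Phi(B)=\sum_{a\in A}T(a)BT(a)^*,\qquad\Psi(B)=\sum_{x\in P}T(x)BT(x)^*.$$
Since $\|\Phi\|<1$, the map $(\mathrm{id}-\Phi)^{-1}=\sum_j\Phi^j$ is bounded and positive. It dominates $\Psi$, so $\Psi$ is a normal positive map.

By left cancellation, the term $T(x)BT(x)^*$ occurs in $\Phi\Psi(B)$ once for each $a\in A$ with $x\in aP$. There is such an $a$ when $x\neq e$. There is none when $x=e$, because $\|T(a)\|<1$. Hence $(\mathrm{id}-\Phi)\Psi=\mathrm{id}-C$ for a normal positive map $C$.

Let $D=I-\Phi(I)$ and $\Delta_N=\sum_{j=0}^NC^j(D)$. Then $(\mathrm{id}-\Phi)\Psi(\Delta_N)=D-C^{N+1}(D)\leq D$, and so $\Delta_N\leq\Psi(\Delta_N)\leq I$. The limit $\Delta$ of the increasing sequence $\Delta_N$ satisfies $(\mathrm{id}-C)\Delta=D$, which means that $\Psi(\Delta)=I$. Example \ref{ex.defect} now applies.

For $c=1$, apply the first part to $r^{\ell(p)}T(p)$ with $0<r<1$, and let $r\to1$ in Condition (\ref{eq.star}).
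\end{proof}

\section{The Range of Brehmer's Condition}

The operator $Z(F)$ of Theorem \ref{thm.Li} comes from the inclusion-exclusion formula for the indicator function of $P\setminus FP$. The natural form of Brehmer's condition on a general semigroup is therefore the following: for all finitely supported real families $(a_p)$,
\begin{equation}\label{eq.B}
\sum_pa_p1_{pP}\geq0\text{ on }P\quad\Longrightarrow\quad\sum_pa_pT(p)T(p)^*\geq0.\tag{B}
\end{equation}
A Brehmer measure has $\varphi(pP)=T(p)T(p)^*$, so Condition (\ref{eq.B}) is necessary for $*$-regularity. This section determines when it is sufficient.

Let $\mathcal{E}\subseteq\ell^\infty(P)$ be the real span of the functions $1_{pP}$, and let $\mathcal{D}$ be the closed real span of $\{1_X:X\in\Sigma_0\}$. Then $\mathcal{D}$ is the closed algebra generated by $\mathcal{E}$. So $\mathcal{E}$ is dense in $\mathcal{D}$ if and only if its closure contains every $1_{pP\cap qP}$.

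\begin{theorem}\label{thm.brehmer}
For a cancellative semigroup $P$, the following are equivalent.
\begin{enumerate}
\item Every representation that satisfies Condition (\ref{eq.B}) is $*$-regular.
\item $P$ is finitely aligned, and $\mathcal{E}$ is dense in $\mathcal{D}$.
\item $P$ is finitely aligned, and every $*$-regular representation has a unique minimal Nica-covariant dilation.
\end{enumerate}
Statement (2) implies (1) and (3) even if $P$ is only left cancellative.
\end{theorem}

The counterexamples needed in the proof are weighted shifts. Their construction is the only place where the proof uses right cancellation.

\begin{lemma}\label{lm.shift}
Let $P$ be cancellative, and let $\psi:\mathcal{E}\to M_n(\mathbb{C})$ be a positive real-linear map. Let $\cH$ be the Hausdorff completion of $\mathbb{C}[P]\otimes\mathbb{C}^n$ for the form
$$\langle\delta_p\otimes v,\delta_q\otimes w\rangle=\delta_{p,q}\langle\psi(1_{pP})v,w\rangle.$$
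Then $T(q)^*(\delta_p\otimes v)=\delta_{pq}\otimes v$ defines a representation that satisfies Condition (\ref{eq.B}). If $T$ is $*$-regular, there is a positive finitely additive map $m:\Sigma\to M_n(\mathbb{C})$ with $m(pP)=\psi(1_{pP})$ for all $p$.
\end{lemma}

\begin{proof}
The map $p\mapsto pq$ is injective and $\psi(1_{pqP})\leq\psi(1_{pP})$, so the formula defines contractions. They clearly form a representation. For $h=\sum_p\delta_p\otimes v_p$,
$$\sum_qa_q\|T(q)^*h\|^2=\sum_p\Big\langle\psi\Big(\sum_qa_q1_{pqP}\Big)v_p,v_p\Big\rangle.$$
If $\sum_qa_q1_{qP}\geq0$, then its translate $\sum_qa_q1_{pqP}$ is non-negative as well. This proves Condition (\ref{eq.B}). For the last assertion, let $\varphi$ be a Brehmer measure and take $m(X)=\iota^*\varphi(X)\iota$, where $\iota v=\delta_e\otimes v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.brehmer}]
Assume (2). If $T$ satisfies Condition (\ref{eq.B}), then $\theta(1_{pP})=T(p)T(p)^*$ defines a unital positive map on $\mathcal{E}$. It is contractive, so it extends to $\mathcal{D}$. The extension is positive: if $f\geq0$ is the limit of $f_n\in\mathcal{E}$, it is also the limit of $f_n+\|f-f_n\|\geq0$. Let $p\cdot f$ be the function that equals $f(p^{-1}x)$ at $x\in pP$ and vanishes elsewhere. The identity $\theta(p\cdot f)=T(p)\theta(f)T(p)^*$ holds on $\mathcal{E}$, and hence on $\mathcal{D}$. Lemma \ref{lm.fa}, applied to $X\mapsto\theta(1_X)$, proves (1).

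Integration against any Brehmer measure for $T$ is a bounded map on $\mathcal{D}$ that agrees with $\theta$ on $\mathcal{E}$. The measure is thus determined on $\Sigma_0$, and (3) follows from Lemma \ref{lm.fa} and Theorem \ref{thm.main}.

Assume (1). Every representation of the form $\pi\circ\lambda$ satisfies Condition (\ref{eq.B}), so $P$ is finitely aligned by Theorem \ref{thm.fa}. Let $\mu$ be a bounded real functional on $\mathcal{D}$ that vanishes on $\mathcal{E}$. Write $\mu=\mu_+-\mu_-$ with $\mu_\pm$ positive, and put $|\mu|=\mu_++\mu_-$. Fix $p\in P$, let $u=1_{pP}$, and define
$$\psi(f)=\begin{bmatrix}|\mu|(uf)&\mu(uf)\\ \mu(uf)&|\mu|(f-uf)\end{bmatrix}\qquad(f\in\mathcal{E}).$$
We have $\mu(uf)=-\mu(f-uf)$. So if $f\geq0$, both diagonal entries dominate $|\mu(uf)|$, and $\psi(f)\geq0$. By (1), Lemma \ref{lm.shift} provides a measure $m$.

For $X\in\Sigma$, we have $0\leq m(X\cap pP)\leq\psi(u)$ and $0\leq m(X\setminus pP)\leq\psi(1-u)$. Each of $\psi(u)$ and $\psi(1-u)$ has a zero on its diagonal, and a positive $2\times2$ matrix with a zero on its diagonal is diagonal. Hence every $m(X)$ is diagonal. Taking $X=qP$ gives $\mu(1_{pP\cap qP})=0$. By the Hahn--Banach theorem, (2) holds.

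Finally, assume (3), and let $\mu=\mu_+-\mu_-$ be as above. Apply Lemma \ref{lm.shift} with $n=1$ and $\psi=\mu_+|_\mathcal{E}=\mu_-|_\mathcal{E}$. The formulas
$$\langle\varphi_\pm(X)\delta_p,\delta_q\rangle=\delta_{p,q}\,\mu_\pm(1_{pX})\qquad(X\in\Sigma_0)$$
define positive finitely additive maps that satisfy (M1) and (M2) for the same representation. By Lemma \ref{lm.fa} and Theorem \ref{thm.main}, they coincide. Taking $p=q=e$ gives $\mu=0$, and (2) holds.
\end{proof}

On a right LCM semigroup, $\mathcal{E}$ is itself an algebra, and we recover the equivalence of (1) and (3) in Theorem \ref{thm.Li}. Indeed, distinct principal ideals have linearly independent indicator functions, and $T(p)T(p)^*$ depends only on $pP$. So $\theta$ is defined on $\mathcal{E}$ for every representation. Each non-negative element of $\mathcal{E}$ is a non-negative combination of indicator functions of sets $p(P\setminus FP)$, and $\theta$ sends these to $T(p)Z(F)T(p)^*$.

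On a lattice ordered semigroup, only the classical inequalities for commuting contractions are needed. The induction below is adapted from the proof of the main theorem of \cite{Li16}; see also the reduction lemmas in \cite{Li19}.

\begin{corollary}
Let $(G,P)$ be a lattice ordered group, with the order invariant on both sides as in \cite{Li16}. A representation $T$ is $*$-regular if and only if
$$\sum_{J\subseteq\{1,\dots,n\}}(-1)^{|J|}\,T\Big(\prod_{j\in J}p_j\Big)T\Big(\prod_{j\in J}p_j\Big)^*\geq0$$
whenever $p_1,\dots,p_n\in P$ and $p_i\wedge p_j=e$ for all $i\neq j$.
\end{corollary}

\begin{proof}
To a tuple $(p_1,\dots,p_n)$ attach the set $Y=P\setminus\bigcup_ip_iP$. If the pairwise meets are trivial, joins are products, and the displayed operator is $\theta(1_Y)$. So it suffices to write each $Y$ as a finite disjoint union of left translates of sets attached to such tuples. We use induction on $n$, and then on the number of non-empty $J$ with $\bigwedge_{j\in J}p_j\neq e$.

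If some pairwise meet is non-trivial, choose a maximal $J$ with $|J|\geq2$ and $g=\bigwedge_{j\in J}p_j\neq e$. For $i\notin J$ we have $g\wedge p_i=e$, so $gP\cap p_iP=gp_iP$. Now $Y=(Y\setminus gP)\sqcup g(g^{-1}Y)$. The set $Y\setminus gP$ is attached to the shorter tuple formed by $g$ and the $p_i$ with $i\notin J$. The set $g^{-1}Y$ is attached to the tuple in which $p_j$ is replaced by $g^{-1}p_j$ for $j\in J$. This replacement increases no entry and makes the meet over $J$ trivial. The induction hypothesis thus applies to both sets.
\end{proof}

For a numerical semigroup $S$, put $k_S(z)=\sum_{s\in S}z^s$. Then $(1-z)k_S(z)=\sum_j\kappa_jz^j$ is a monic integer polynomial with constant term $1$. Following \cite{CGM}, $S$ is called \emph{cyclotomic} if all roots of this polynomial lie on the unit circle. The moduli of the roots have product $1$, so this holds exactly when $k_S$ has no zero in the open unit disc.

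\begin{corollary}\label{cor.cyclotomic}
Condition (\ref{eq.B}) characterizes the $*$-regular representations of a numerical semigroup $S$ if and only if $S$ is cyclotomic.
\end{corollary}

\begin{proof}
Here $\Sigma_0$ consists of the finite and cofinite sets, and $\mathcal{D}$ consists of the real functions with a limit at infinity. A bounded complex functional on $\mathcal{D}$ is given by some $\nu\in\ell^1(S)$ and a mass $\nu_\infty$ at infinity. It vanishes on $\mathcal{E}$ exactly when
\begin{equation}\label{eq.annihilate}
\nu_\infty+\sum_{s\in S}\nu(n+s)=0\qquad(n\in S).
\end{equation}
If $k_S(\zeta)=0$ with $|\zeta|<1$, then $\nu(n)=\zeta^n$, $\nu_\infty=0$ is a non-zero solution, and $\mathcal{E}$ is not dense.

Suppose that $S$ is cyclotomic and that (\ref{eq.annihilate}) holds. Letting $n\to\infty$ gives $\nu_\infty=0$. For large $n$, subtracting the equations for $n$ and $n+1$ gives $\sum_j\kappa_j\nu(n+j)=0$. The characteristic roots of this recurrence have modulus $1$, so its only solution that tends to $0$ is the zero solution. Thus $\nu$ is finitely supported. If $\nu\neq0$, then (\ref{eq.annihilate}) fails at the largest point of its support. Hence $\mathcal{E}$ is dense, and Theorem \ref{thm.brehmer} completes the proof.
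\end{proof}

\begin{example}
For coprime $a,b$, the semigroup $S=\langle a,b\rangle$ has
$$k_S(z)=\frac{1-z^{ab}}{(1-z^a)(1-z^b)},$$
so Brehmer's theorem holds on $S$. For $S=\langle3,4,5\rangle$, the polynomial $(1-z)k_S(z)=1-z+z^3$ has a root in $(-2,-1)$. On this semigroup Brehmer's theorem fails, and minimal Nica-covariant dilations need not be unique.
\end{example}

\section{Subsemigroups of Amenable Groups}

Let $P$ be a unital subsemigroup of a group $G$, and write $x\leq y$ when $x^{-1}y\in P$. We consider the following matrix version of Condition (\ref{eq.B}). Let $g_1,\dots,g_n\in G$, not necessarily distinct, and let $c:G\to M_n(\mathbb{C})$ be finitely supported, with $c_{ij}(x)=0$ unless $g_i\leq x$ and $g_j\leq x$. We require, for all such data, that
\begin{equation}\label{eq.MB}
\sum_{x\leq y}c(x)\geq0\ \ (y\in G)\ \Longrightarrow\ \Big[\sum_xc_{ij}(x)\,T(g_i^{-1}x)T(g_j^{-1}x)^*\Big]_{i,j}\geq0.\tag{$\star\star$}
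\end{equation}
The case $n=1$, $g_1=e$ is Condition (\ref{eq.B}).

\begin{lemma}\label{lm.MB}
Every $*$-regular representation satisfies Condition (\ref{eq.MB}).
\end{lemma}

\begin{proof}
Apply Lemma \ref{lm.kernel} with $\Lambda=G$. If $g_i,g_j\leq x$, then (K3) gives $T(g_i^{-1}x)T(g_j^{-1}x)^*=K_{g_i,g_j}(xP)$. Let $Y$ run over the atoms of the algebra generated by the sets $xP$ with $c(x)\neq0$. Let $c^Y\geq0$ be the common value of $\sum_{x\leq y}c(x)$ for $y\in Y$. The matrix in Condition (\ref{eq.MB}) equals $\sum_Y[c^Y_{ij}K_{g_i,g_j}(Y)]$. Each summand is the Schur product of a positive scalar matrix and a positive operator matrix, and so it is positive.
\end{proof}

\begin{theorem}\label{thm.amenable}
Let $P$ be a unital subsemigroup of an amenable group $G$. A representation $T$ satisfies Condition (\ref{eq.MB}) if and only if it has a dilation of the form $\pi\circ\lambda$, where $\pi$ is a representation of $C^*_\lambda(P)$. If $P$ is finitely aligned, these conditions are equivalent to $*$-regularity.
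\end{theorem}

This covers all commutative cancellative semigroups and the $ax+b$ semigroups of all integral domains.

\begin{proof}
By Lemma \ref{lm.MB}, $\lambda$ satisfies Condition (\ref{eq.MB}). The condition passes to $\pi\circ\lambda$ and to its compressions to co-invariant subspaces.

Conversely, assume Condition (\ref{eq.MB}). Suppose that
$$A=\sum_{p,q}a(p,q)\otimes\lambda(p)\lambda(q)^*\geq0,$$
where $a:P\times P\to M_m(\mathbb{C})$ is finitely supported. Extend $a$ by zero to $G\times G$. For a finite set $\Omega\subseteq G$, put
$$c(x)=\big[a(g^{-1}x,h^{-1}x)\big]_{g,h\in\Omega}.$$
The $(u,v)$ block of $A$ is the sum of $a(p,q)$ over all factorizations $u=pz$, $v=qz$ with $p,q,z\in P$. Substituting $x=yz^{-1}$, we see that the $(g,h)$ block of $\sum_{x\leq y}c(x)$ is the $(g^{-1}y,h^{-1}y)$ block of $A$ if $g,h\leq y$. Otherwise it is zero. Hence $\sum_{x\leq y}c(x)\geq0$.

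Condition (\ref{eq.MB}), with each element of $\Omega$ listed $m$ times, now gives
$$\Big[\sum_{p,q\,:\,gp=hq}a(p,q)\otimes T(p)T(q)^*\Big]_{g,h\in\Omega}\geq0.$$
Adding all the blocks and dividing by $|\Omega|$, we obtain
$$\sum_{p,q}\frac{|\Omega p\cap\Omega q|}{|\Omega|}\,a(p,q)\otimes T(p)T(q)^*\geq0.$$
Along a right F{\o}lner net, the fractions tend to $1$. So $\lambda(p)\lambda(q)^*\mapsto T(p)T(q)^*$ is a well defined unital completely positive map on the span of these operators.

The next step is Agler's argument \cite{Agler}. By the theorems of Arveson and Stinespring, this map is the compression to $\cH$ of a unital representation $\pi$ of $C^*_\lambda(P)$. For $V=\pi\circ\lambda$ and $h\in\cH$, we have $P_\cH V(p)^*h=T(p)^*h$ and $\|V(p)^*h\|=\|T(p)^*h\|$. Hence $V(p)^*h=T(p)^*h$, and $V$ is a dilation of $T$.

If $P$ is finitely aligned, Nica covariance is a family of polynomial relations, so $V$ inherits it from $\lambda$. With Lemma \ref{lm.MB}, this proves the last assertion.
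\end{proof}

One might hope that Condition (\ref{eq.MB}) could replace Condition (\ref{eq.star}) on every finitely aligned subsemigroup of a group. Our last theorem shows that it cannot.

\begin{theorem}\label{thm.nonamenable}
Let $S$ be a numerical semigroup that is not cyclotomic, and let $\Gamma$ be a group. Condition (\ref{eq.MB}) characterizes the $*$-regular representations of the finitely aligned semigroup $S\times\Gamma\subseteq\mathbb{Z}\times\Gamma$ if and only if $\Gamma$ is amenable.
\end{theorem}

We shall encode a matrix completion problem that can be solved in the algebra of all operators, but not in a von Neumann algebra of $\Gamma$. The idea of detecting properties of an operator algebra through such problems appears in the work of Farenick, Kavruk, and Paulsen \cite{FKP} on the weak expectation property.

Let $\mathcal{L}=\ell^2(\Gamma\times\{\pm\})$, and let $\mathcal{M}$ be the commutant of the right translations by $\Gamma$. It is the algebra of $2\times2$ matrices over the group von Neumann algebra. The average $\tau$ of the vector states at $\delta_{(e,+)}$ and $\delta_{(e,-)}$ is a trace on $\mathcal{M}$.

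\begin{lemma}\label{lm.completion}
Let $\Gamma$ be non-amenable. For some $n$, there is a positive invertible matrix $\Delta=[\Delta_{\alpha\beta}]_{\alpha,\beta=-n}^n$ over $\bh{L}$ with the following properties. Its entries lie in $\mathcal{M}$, except at the positions $\alpha=-\beta\neq0$. No positive matrix over $\mathcal{M}$ agrees with $\Delta$ outside these positions.
\end{lemma}

\begin{proof}
By Kesten's theorem \cite{Kesten}, there are $\gamma_1,\dots,\gamma_n\in\Gamma$ such that the sum of the left translations by the $\gamma_i$ on $\ell^2(\Gamma)$ has norm less than $n$. Let $u_i$ be the involution of $\Gamma\times\{\pm\}$ that exchanges $(\gamma,+)$ and $(\gamma_i\gamma,-)$. We regard it as a self-adjoint unitary in $\mathcal{M}$. Then $A=\sum_iu_i$ satisfies $\|A\|<c_0<n$ for some $c_0$.

On each orbit of the group generated by the $u_i$, pick a point $x_0$ and set $w=\sum_{m\geq0}c_0^{-m}A^m\delta_{x_0}$. This defines a strictly positive function with $\sum_iw(u_ix)\leq c_0w(x)$. Choose $\varepsilon>0$ with $c=c_0+(n+1)\varepsilon<n$, and let $Y_i$ be multiplication by $\varepsilon+w(u_ix)/w(x)$. Then $\sum_iY_i\leq c-\varepsilon$. On each pair $\{x,u_ix\}$, the operator $Y_i-\varepsilon\pm u_i$ has the form $\left[\begin{smallmatrix}t&\pm1\\ \pm1&1/t\end{smallmatrix}\right]$ with $t>0$. Hence $Y_i\pm u_i\geq\varepsilon$.

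For $R>0$, let $\Delta(Y)$ be the self-adjoint operator on $\mathcal{L}^{2n+1}$ with quadratic form
\begin{align*}
c\|\xi_0\|^2&+\sum_{i=1}^n\Big(\langle u_i\xi_{-i},\xi_{-i}\rangle-\langle u_i\xi_i,\xi_i\rangle-2\operatorname{Re}\langle Y_i\xi_i,\xi_{-i}\rangle\Big)\\
&+R\sum_{i=1}^n\|\xi_i+\xi_{-i}-\xi_0\|^2.
\end{align*}
On the subspace where the last sum vanishes, this form equals
$$\Big\langle\Big(c-\sum_iY_i\Big)\xi_0,\xi_0\Big\rangle+\sum_i\Big(\langle(Y_i-u_i)\xi_i,\xi_i\rangle+\langle(Y_i+u_i)\xi_{-i},\xi_{-i}\rangle\Big),$$
which is at least $\varepsilon\|\xi\|^2$. The sum multiplying $R$ is given by a scalar matrix, so it is bounded below on the orthogonal complement of that subspace. By taking a Schur complement, we see that $\Delta=\Delta(Y)$ is positive and invertible for large $R$. Its entries outside the exceptional positions lie in $\mathcal{M}$.

A self-adjoint matrix over $\mathcal{M}$ that agrees with $\Delta$ outside those positions has the form $\Delta(Y')$ with $Y_i'\in\mathcal{M}$. Let $Q_i^\pm=(I\pm u_i)/2$. Evaluate the form of $\Delta(Y')$ at $\xi_0=\eta$, $\xi_{\pm i}=Q_i^\pm\eta$, and average over $\eta=\delta_{(e,+)}$ and $\eta=\delta_{(e,-)}$. The result is
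$$c-n-2\operatorname{Re}\sum_i\tau(Q_i^-Y_i'Q_i^+)=c-n<0.$$
So $\Delta(Y')$ is not positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.nonamenable}]
The amenable case follows from Theorem \ref{thm.amenable}. Let $\Gamma$ be non-amenable, and take $\Delta$ from Lemma \ref{lm.completion}. Let $W$ be the representation of $\Gamma$ on $\cH=\mathcal{L}^{2n+1}$ by right translations. Its commutant consists of the matrices over $\mathcal{M}$.

Let $\zeta$ be a zero of $k_S$ with $0<|\zeta|<1$. Choose distinct $t_1,\dots,t_n\in(|\zeta|,1)$ so close together that $k_S(\zeta t_j/t_i)\neq0$ for $i\neq j$. Put $z_0=0$, $z_i=\zeta/t_i$, and $z_{-i}=t_i$. The function $k_S$ has real coefficients and is positive on $[0,1)$. Therefore $k_S(z_\alpha\overline{z_\beta})=0$ exactly when $\alpha=-\beta\neq0$. Let $D=\diag(z_\alpha I)$, and for $X\in\bh{H}$ put
$$\Theta(X)=\sum_{s\in S}D^sXD^{*s}=\big[k_S(z_\alpha\overline{z_\beta})X_{\alpha\beta}\big].$$
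The operator $N=\Theta(\Delta)\geq\Delta$ is invertible, and all its entries lie in $\mathcal{M}$. So $T_0(s)=N^{-1/2}D^sN^{1/2}$ commutes with $W$, and
$$\sum_{s\in S}T_0(s)\big(N^{-1/2}\Delta N^{-1/2}\big)T_0(s)^*=I.$$
By Example \ref{ex.defect}, $T_0$ is a $*$-regular representation of $S$. Define $T(s,\gamma)=T_0(s)W(\gamma)$.

We first check Condition (\ref{eq.MB}) for $T$. If $g_i=(m_i,\omega_i)$ and $g_j=(m_j,\omega_j)$ lie below $x=(l,\gamma)$, then
$$T(g_i^{-1}x)T(g_j^{-1}x)^*=W(\omega_i)^*\,T_0(l-m_i)T_0(l-m_j)^*\,W(\omega_j).$$
The relation $\leq$ depends only on the first coordinate. Hence the inequality for $T$ with coefficients $c$ is unitarily equivalent to the inequality for $T_0$ with coefficients $l\mapsto\sum_\gamma c(l,\gamma)$. The latter holds by Lemma \ref{lm.MB}.

Suppose that $T$ had a Brehmer measure $\varphi$. By (M2), the positive operator $\Delta_1=\varphi(\{0\}\times\Gamma)$ commutes with $W$, and for $m\in S$,
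$$\sum_{s\in S\setminus(m+S)}T_0(s)\Delta_1T_0(s)^*=I-T_0(m)T_0(m)^*.$$
Letting $m\to\infty$ gives $\Theta(N^{1/2}\Delta_1N^{1/2})=N=\Theta(\Delta)$. So $N^{1/2}\Delta_1N^{1/2}$ is a positive matrix over $\mathcal{M}$ that agrees with $\Delta$ outside the positions $\alpha=-\beta\neq0$. This contradicts Lemma \ref{lm.completion}. By Theorem \ref{thm.main}, $T$ is not $*$-regular.
\end{proof}

\end{document}
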